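\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=green!50!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\capt}{\operatorname{capt}}
\newcommand{\vol}{\operatorname{vol}}

\title{Catching a Drunk Robber in Fewer than $n$ Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cop pursues a robber on a connected graph with $n$ vertices. The two take turns to cross an edge. The cop sees everything and chooses her moves freely, while the robber is drunk and performs a simple random walk. Komarov and Winkler proved that the cop can always succeed in expected time $n+o(n)$. They conjectured that the time $n-\Theta(n^{1/3})$, which she needs on a lollipop graph, is the worst possible.

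We prove that the worst-case expected capture time is $n-(3/2+o(1))n^{1/3}$. This confirms the conjectured order of the second term, and shows that the capture time is below $n$ on every large graph. The constant $3/2$ is not attained by the usual lollipop, but by one whose head is a complete bipartite graph. If the cop is also allowed to stand still, then the constant becomes $3\cdot 2^{-2/3}=1.889\ldots$, and the usual lollipop does attain it.
\end{abstract}

\section{Introduction}
This paper is about a pursuit problem on a finite, simple, connected graph $G$ with $n$ vertices. A cop and a robber start on two vertices chosen by an adversary. Time runs in rounds, and in each round the cop moves first and the robber second. The robber makes no attempt to escape: he steps to a uniformly random neighbour. The cop knows the graph and the position of the robber, and she wants to meet him as soon as possible.

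A cop who stays where she is, or who walks at random, may need order $n^3$ rounds \cite{BW,CTW}. A cop who uses what she sees does far better. On a path she needs fewer than $n$ rounds, because she can walk from one end to the other. In general, however, walking to the robber's position is not enough, since he will have left by the time she arrives. The question we answer is: How long does an optimal cop need in the worst case, and can it be more than $n$ rounds?

\begin{definition}
Let $C_0\neq X_0$ be two vertices, and let $\{X_t\}_{t=0}^\infty$ be a simple random walk on $G$. In round $t\geq 1$, knowing $X_0,\dots,X_{t-1}$, the cop chooses a neighbour $C_t$ of $C_{t-1}$. The \emph{capture time} is
\[
T:=\min\{t\geq 1 : C_t=X_{t-1}\text{ or }C_t=X_t\}\ .
\]
We write $\capt(n)$ for the maximum, over all connected $n$-vertex graphs and all starting positions, of the smallest value of $\E[T]$ that the cop can achieve. We write $\capt^\circ(n)$ for the same quantity when the cop may \emph{idle}, that is, choose $C_t=C_{t-1}$.
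\end{definition}

The version in which the cop must move is that of Komarov and Winkler \cite{KW}, who proved that $\capt(n)\leq n+o(n)$. They also observed that a \emph{lollipop}, made of a clique on $\Theta(n^{1/3})$ vertices and a long path, costs the cop $n-\Theta(n^{1/3})$ rounds, and they conjectured that this is the worst possible. As far as we know, their upper bound has not been improved, so that even the sign of $\capt(n)-n$ was undecided.

\paragraph{Notation and Two Standard Facts.}
We write $d(u,v)$ for graph distance, $\Gamma(v)$ for the set of neighbours of $v$, and $\vol(S)$ for the sum of the degrees in a set $S$. Throughout, $n$ is sufficiently large and all implied constants are absolute. We let both players keep moving after time $T$. The \emph{gap} at time $t$ is $d(C_t,X_t)$. If it is at most $1$, then the cop can ensure $T\leq t+1$.

The Varopoulos--Carne inequality \cite{Var,Car} states that, for $t\geq1$,
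\[
\Pr_x(X_t=v)\leq 2\sqrt{\deg v/\deg x}\;e^{-d(x,v)^2/(2t)}\ .
\]
Summing over $v$ gives
\begin{equation}\label{eq:vc}
\Pr_x\left(d(x,X_t)>4\sqrt{t\ln n}\right)\leq 2n^{3/2}n^{-8}\leq n^{-6}\ .
\end{equation}
We set $y:=4\sqrt{n\ln n}$. The second fact follows from the commute time identity \cite{CRRST}: in a connected graph with $e$ edges, the time $T_z$ at which the walk first visits $z$ satisfies
\begin{equation}\label{eq:commute}
\E_u[T_z]\leq 2e\cdot d(u,z)\ .
\end{equation}

\paragraph{Results and Main Difficulties.}
Our first result determines $\capt(n)$ up to and including the constant in its second term. The cop saves time in two ways. Every vertex that is not on a longest shortest path from her starting point shortens her journey by one round. Moreover, during the journey the robber tends to drift towards her. A dense part of the graph slows this drift down, but it uses up vertices. The balance between the two effects produces the exponent $1/3$.

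The constant depends on a third effect. When the cop has come close, she may still need a long time to finish. The main difficulty of the upper bound is that this final stage can also last $\Theta(n^{1/3})$ rounds. We show that it is slow only if the graph contains two large, disjoint and almost independent sets. Such sets limit the number of edges, and hence make the drift faster.

\begin{thm}\label{thm:move}
We have $\capt(n)=n-\frac32\,n^{1/3}+O(n^{4/15})$.
\end{thm}
\begin{proof}
The lower bound is Proposition~\ref{prop:bipartite} with $a=\lfloor n^{1/3}\rfloor$. The upper bound is the first part of Proposition~\ref{prop:final}.
\end{proof}

Our second result is the corresponding statement for a cop who may idle. For her the final stage is always short, and the constant changes.

\begin{thm}\label{thm:idle}
We have $\capt^\circ(n)=n-3\cdot2^{-2/3}\,n^{1/3}+O(n^{4/15})$.
\end{thm}
\begin{proof}
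Combine Proposition~\ref{prop:clique} with the second part of Proposition~\ref{prop:final}.
\end{proof}

The same strategy does considerably better on graphs whose diameter is not close to $n$.

\begin{thm}\label{thm:diameter}
Let $D$ be the largest distance from $C_0$ to a vertex of $G$. Then the cop can achieve $\E[T]\leq (n+D)/2+O(n^{4/5})$. If she may idle, then she can achieve $\E[T]\leq D+O(n^{2/3}\ln^2n)$.
\end{thm}
\begin{proof}
This follows from Proposition~\ref{prop:total}, in which $Y\geq0$, $\lambda\leq (n-D)/2$ and $N=O(n)$.
\end{proof}

\begin{remark*}
The graphs in Proposition~\ref{prop:bipartite} have $D=n-2a+2$. They attain the bound $(n+D)/2$, up to the error term, for every admissible value of $a$.
\end{remark*}

\begin{mdframed}[backgroundcolor=gray!20,topline=false,rightline=false,leftline=false,bottomline=false]
\textbf{The Worst Case:}

\noindent On every large connected graph, an optimal cop needs fewer than $n$ rounds in expectation. Her smallest possible saving is asymptotic to
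\begin{enumerate}
\item $1.5\,n^{1/3}$ if she must move, attained by a path joined to a complete bipartite graph, and
\item $1.889\ldots\,n^{1/3}$ if she may idle, attained by a path joined to a clique.
\end{enumerate}
\end{mdframed}

\subsection{Related Work}
The game of cops and robbers goes back to Nowakowski and Winkler \cite{NW} and Quilliot \cite{Qui}. There the robber plays optimally, and one cop may never catch him. When one cop does suffice and she chooses her starting vertex, the worst-case capture time is exactly $n-4$ for $n\geq7$ \cite{BGHK,Gav}. At the other extreme, the largest expected hitting time of a random walk and the largest expected meeting time of two walks are of order $n^3$ \cite{BW,CTW}. For hitting times, the extremal graph is a lollipop.

Kehagias and Pra\l at \cite{KP} compared the capture times of an optimal and a drunk robber, and with Mitsche \cite{KMP} they studied a drunk robber who is invisible. Harris, Insko and Lehner \cite{HIL} considered players who mix deliberate and random moves.

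The closest work to ours is \cite{KW}, and we use several of its ideas. Repeatedly walking to the place where the robber was last seen, and analysing this with the Varopoulos--Carne inequality, comes from there. So does the four-step estimate in Lemma~\ref{lem:four}, of which we include a proof, and the idea of trailing the robber until he steps back. Komarov and Winkler also noted that parity makes a complete bipartite graph slow for a cop who must move. Our extremal graph combines this example with their lollipop. The new parts of the upper bound are the sharp analysis of the final stage, the lower bound on the drift in an arbitrary graph, and the trade-off between the two.

\paragraph{Outline.}
Section~\ref{sec:lower} contains the constructions for the lower bounds. Section~\ref{sec:upper} describes and analyses the strategy of the cop.

\section{The Lower Bounds}\label{sec:lower}
The graphs in this section consist of a \emph{head}, which contains a vertex $v_0$, and a \emph{tail}, which is a path $v_0v_1\dots v_M$ through $M\geq1$ further vertices. The cop starts at $v_M$. Let $Z(v_i):=i$, let $Z:=0$ on the head, and write $Z_t:=Z(X_t)$. Note that $Z$ changes by at most $1$ along any edge.

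The robber starts at a random vertex of the head, which the cop gets to see. A lower bound that holds for every strategy under this random start also holds for at least one fixed start. We first bound the probability that the robber is at a given vertex. We then control captures before time $M$, and finally show that a bipartite head delays the cop beyond time $M$.

\subsection{Step 1: Anti-Concentration of the Robber}

\begin{lemma}\label{lem:anti}
Suppose that $X_0$ is drawn from a set $S$ with probability proportional to the degree. Then $\Pr(X_t=v)\leq \deg v/\vol(S)$ for all $t$ and $v$.
\end{lemma}
\begin{proof}
This holds for $t=0$. It is preserved by the recursion
\[
\Pr(X_{t+1}=v)=\sum_{u\in\Gamma(v)}\frac{\Pr(X_t=u)}{\deg u}\ .\qedhere
\]
\end{proof}

\subsection{Step 2: Captures on the Tail}

\begin{lemma}\label{lem:early}
For every strategy, with or without idling,
\[
\E[\min(T,M)]\geq M-1-\sum_{t=0}^{M-1}\frac{\Pr(X_t=v_0)}{\deg v_0}\ .
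\]
\end{lemma}
\begin{proof}
Let $T':=\min(T,M)$. If $T\leq M$, then $M-T\leq Z(C_T)\leq Z_T+1$. Hence $M-T'\leq Z_{T'}+1$ in all cases. The expected increment of $Z_t$ is $1/\deg v_0$ when $X_t=v_0$, and it is at most $0$ at every other vertex. Since $Z_0=0$ and $T'$ is a stopping time bounded by $M$, the sum in the statement is an upper bound on $\E[Z_{T'}]$.
\end{proof}

\begin{proposition}\label{prop:clique}
We have $\capt^\circ(n)\geq n-3\cdot2^{-2/3}n^{1/3}-O(1)$.
\end{proposition}
\begin{proof}
Let the head be a clique on $a:=\lfloor(2n)^{1/3}\rfloor$ vertices, so that $M=n-a$. Apply Lemma~\ref{lem:anti} with $S$ equal to the head. Then Lemma~\ref{lem:early} gives
\[
\E[T]\geq n-a-1-\frac{n}{a(a-1)}=n-\left(2^{1/3}+2^{-2/3}\right)n^{1/3}-O(1)\ .\qedhere
\]
\end{proof}

\subsection{Step 3: A Parity Obstruction in the Head}

\begin{proposition}\label{prop:bipartite}
Let the head be $K_{a,a}$, where $\lfloor n^{1/3}\rfloor\leq a<n/2$. For a suitable starting vertex of the robber, every strategy without idling satisfies
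\[
\E[T]\geq n-a-\frac{n}{2a^2}-O(n^{1/6}\ln^2n)\ .
\]
\end{proposition}
\begin{proof}
Here $M=n-2a$, and the whole graph is bipartite. Let $S$ be the side of the head that lies in the same colour class as $v_M$, and draw $X_0$ as in Lemma~\ref{lem:anti}. Then $\vol(S)\geq a^2$. The event $X_t=v_0$ is possible for only one parity of $t$, and so for at most $n/2$ values of $t<M$. Lemma~\ref{lem:early} yields
\begin{equation}\label{eq:before}
\E[\min(T,M)]\geq n-2a-1-\frac{n}{2a^2}\ .
\end{equation}

The vertices $C_t$ and $X_{t-1}$ always lie in different colour classes. Hence a capture can only occur when the robber steps onto the cop. This has two consequences. First, if $X_{t-1}$ is in the head, then the conditional probability of a capture in round $t$ is at most $1/a$. Second, if $T<M$, then $Z_T=Z(C_T)\geq M-T$, and therefore $Z_{M-1}\geq1$.

Let $\zeta$ be the first time $t\geq M-1$ with $Z_t\geq 1$. For $j\geq0$, define
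\[
F_j:=\{T\geq M+j\}\cup\{\zeta\leq M-1+j\}\ .
\]
By the second consequence, $F_0$ always holds. By the first, $\Pr(F_{j+1})\geq(1-1/a)\Pr(F_j)$. Thus
\[
\Pr(T\geq M+j)\geq(1-1/a)^j-\Pr(\zeta\leq M-1+j)\ .
\]
If $\zeta\leq M-1+j$, then either $1\leq Z_{M-1}\leq y$, or $Z_{M-1}>y$, or the robber moves from $v_0$ to $v_1$ in one of $j$ given rounds. By Lemma~\ref{lem:anti} and \eqref{eq:vc},
\[
\Pr(\zeta\leq M-1+j)\leq\frac{2y}{a^2}+n^{-6}+\frac{j}{a^2}\ .
\]
We sum over $1\leq j\leq\lceil a\ln a\rceil$. The geometric terms contribute at least $a-2$, so
\[
\E[\max(T-M,0)]\geq a-2-O\left(\frac{y\ln n}{a}+\ln^2n\right)\geq a-O(n^{1/6}\ln^2n)\ .
\]
Adding this to \eqref{eq:before} completes the proof.
\end{proof}

\section{Catching the Robber}\label{sec:upper}
We now fix an arbitrary connected graph $G$ on $n$ vertices, together with the starting positions. The cop first travels to the vicinity of the robber, then brings the gap down to $3$, and finally trails him until she catches him.

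\paragraph{The Spine and the Core.}
Write $o:=C_0$. The \emph{level} of a vertex $v$ is $\ell(v):=d(o,v)$. Let $D$ be the largest level, and put
\[
Y(v):=D-\ell(v),\qquad k:=n-D,\qquad N:=\max(k,n^{1/3})+8\ .
\]
Fix a shortest path from $o$ to a vertex of level $D$, and call it the \emph{spine}. It has one vertex on each level and misses exactly $k-1$ vertices. A ball of radius $4$ meets at most nine levels. Hence every such ball has at most $N$ vertices, and all degrees are at most $N$.

A level is \emph{thin} if it consists of a single vertex. That vertex lies on the spine, and on every path from $o$ to a higher level. Let $q\leq k-1$ be the number of levels that are not thin. Remove from $G$ the spine and one further vertex from each of these $q$ levels. We call the set $W$ of remaining vertices the \emph{core}. Let $w:=|W|$, and let $m$ be the number of edges inside $W$. Then
\begin{equation}\label{eq:count}
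k=w+q+1\qquad\text{and}\qquad 2m\leq w^2\ .
\end{equation}
At most two vertices of each level lie outside $W$, so every vertex has at most six neighbours outside $W$. Finally, set
\[
\lambda:=\min\left(w/2,\;w-\sqrt m\right)\geq0\ .
\]

\subsection{Step 1: The Four Phases}
Suppose that the gap at time $t$ is $g$. In a \emph{trip}, the cop follows a shortest path to $X_t$ and ignores the moves of the robber. The trip lasts $g$ rounds, and it ends with the gap $d(X_t,X_{t+g})\leq g$. The strategy is as follows.
\begin{enumerate}
\item Walk along the spine until the time $\sigma:=\min\{t\geq0:\ell(X_t)-t\leq k+1\}$.
\item Make one trip.
\item As long as the gap is at least $4$, make another trip.
\item Play the endgame described in Step 3.
\end{enumerate}
For $t<\sigma$ we have $t<\ell(X_t)\leq D$. Thus $\sigma\leq D$, and the spine is long enough for Phase 1.

\begin{lemma}\label{lem:arrival}
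Phase 2 lasts at most $k+1$ rounds and ends at time $D-Y(X_\sigma)$.
\end{lemma}
\begin{proof}
It suffices to show that $d(C_\sigma,X_\sigma)=\ell(X_\sigma)-\sigma$. For $\sigma=0$ this is the definition of $\ell$. Otherwise $\ell(X_\sigma)-\sigma\geq k$, because $\ell(X_t)-t$ decreases by at most $2$ in a round. Hence one of the levels $\sigma,\dots,\ell(X_\sigma)$ is thin. Its vertex $z$ lies on the spine and on a shortest path from $o$ to $X_\sigma$. This gives a path of length $\ell(X_\sigma)-\sigma$ from $C_\sigma$ through $z$ to $X_\sigma$. No path is shorter, since $\ell(C_\sigma)=\sigma$.
\end{proof}

\subsection{Step 2: Closing the Gap}
Long trips shrink the gap quickly, by \eqref{eq:vc}. For short trips we use the following local form of a lemma from \cite{KW}.

\begin{lemma}\label{lem:four}
For every vertex $x$, we have $\Pr_x(d(x,X_4)\leq3)\geq N^{-2/3}/3$.
\end{lemma}
\begin{proof}
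Let $\beta:=(2N^2)^{-1/3}$. Call a vertex $v$ \emph{leaky} if more than $\beta\deg v$ of its neighbours are closer to $x$ than $v$ is. Let $A_i$ be the event that, for all $1\leq j\leq i$, the vertex $X_j$ is at distance $j$ from $x$ and is not leaky. We claim that
\[
\Pr_x(A_i\text{ and }X_i=v)\leq\beta^i\deg v\qquad\text{for all }v\ .
\]
This is clear for $i=0$. For $i\geq1$, the probability vanishes unless $v$ is at distance $i$ and is not leaky. In that case there are at most $\beta\deg v$ choices for $X_{i-1}$, and by induction each contributes at most $\beta^{i-1}$.

It follows that $\Pr_x(A_3)\leq\beta^3N^2=1/2$. If $A_3$ fails, consider the first $j\leq3$ for which $A_j$ fails. Either $d(x,X_j)<j$, which forces $d(x,X_4)\leq 3$, or $X_j$ is leaky. In the second case the next step goes towards $x$ with conditional probability at least $\beta$, and this also forces $d(x,X_4)\leq3$. The required probability is therefore at least $\beta/2\geq N^{-2/3}/3$.
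\end{proof}

\begin{proposition}\label{prop:closing}
The expected duration of Phase 3 is $O(N^{2/3}\ln^2n)$.
\end{proposition}
\begin{proof}
Let $g_0$ be the gap at the start of the phase. Lemma~\ref{lem:arrival} and \eqref{eq:vc} give $\E[g_0]\leq4\sqrt{(k+1)\ln n}+1$. We condition on the history up to the start of the phase. Recall that the lengths of successive trips never increase.

By \eqref{eq:vc}, a trip of length $g\geq64\ln n$ ends with a gap of at most $g/2$ with conditional probability at least $1/2$. Hence, for each $j\geq0$, the expected number of such trips with length in $(2^{-j-1}g_0,2^{-j}g_0]$ is at most $2$. Their expected total length is at most $4g_0$.

By Lemma~\ref{lem:four}, a trip of length $g\geq4$ ends with a gap smaller than $g$ with conditional probability at least $N^{-2/3}/3$. The remaining trips thus have expected total length at most $\sum_{g<64\ln n}3N^{2/3}g=O(N^{2/3}\ln^2n)$.
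\end{proof}

\subsection{Step 3: The Endgame}
We start with the easier case.

\begin{proposition}\label{prop:endidle}
From any position with gap at most $3$, a cop who may idle can catch the robber in expected time $O(N^{2/3})$.
\end{proposition}
\begin{proof}
Restart the clock. The cop walks to $X_0$, waits there until time $3$, and from then on plays $C_s=X_{s-3}$. Let $h:=N^{2/3}$. By the Markov property, applied to blocks of four rounds, it is enough to show that for every starting vertex
\[
\Pr\left(d(X_0,X_3)\leq1\text{ or }d(X_1,X_4)\leq1\right)\geq\frac1{4h}\ .
\]
We condition on $X_1=x$. If $\deg x\leq h$, then $X_2=X_0$ with probability at least $1/h$. If at least half of the neighbours of $x$ have degree at most $h$, then $X_3=X_1$ with probability at least $1/(2h)$. Each of these events implies $d(X_0,X_3)=1$.

In the remaining case, let $\pi(v):=\Pr(\deg X_2>h\text{ and }X_3=v)$. This function has total mass at least $1/2$ and is supported on at most $N$ vertices. Since $\deg x>h$, it also satisfies $\pi(v)\leq|\Gamma(x)\cap\Gamma(v)|/h^2$. By the Cauchy--Schwarz inequality,
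\[
\Pr(X_4\in\Gamma(x))\geq\sum_v\pi(v)\frac{|\Gamma(x)\cap\Gamma(v)|}{N}\geq\frac{h^2}{N}\sum_v\pi(v)^2\geq\frac{h^2}{4N^2}=\frac1{4h}\ .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:endmove}
From any position with gap at most $3$, a cop who must move can catch the robber in expected time at most $\lambda+O(N^{4/5})$.
\end{proposition}

The proof needs a bound on degrees in places where the robber rarely walks along two sides of a triangle. For adjacent vertices $u$ and $v$, define
\[
\theta(u,v):=\frac{|\Gamma(v)\cap(\Gamma(u)\cup\{u\})|}{\deg v},\qquad
\rho(u):=\frac1{\deg u}\sum_{z\in\Gamma(u)}\theta(u,z)\ .
\]
Thus $\rho(u)=\Pr_u(d(X_0,X_2)\leq1)$, and $\theta(u,v)$ is the same probability conditioned on $X_1=v$. Let $\gamma:=N^{-2/5}$. We call the pair $(u,v)$ \emph{clean} if $\theta(u,v)$, $\rho(u)$ and $\rho(v)$ are all at most $\gamma$.

\begin{claim}\label{claim:clean}
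Every clean pair satisfies $(\deg u+\deg v)/2\leq L$, where $L:=\lambda+9N^{4/5}$.
\end{claim}
\begin{proof}
Consider the disjoint sets
\[
S_u:=W\cap(\Gamma(u)\setminus\Gamma(v)),\qquad S_v:=W\cap(\Gamma(v)\setminus\Gamma(u))\ ,
\]
and let $b:=(|S_u|+|S_v|)/2\leq w/2$. The vertices $u$ and $v$ have at most $\gamma N$ common neighbours, and each has at most six neighbours outside $W$. Therefore
\begin{equation}\label{eq:degrees}
(\deg u+\deg v)/2\leq b+6+\gamma N\ .
\end{equation}
The number of ordered pairs of adjacent vertices inside $\Gamma(u)$ is
\[
\sum_{z\in\Gamma(u)}|\Gamma(z)\cap\Gamma(u)|\leq N\sum_{z\in\Gamma(u)}\theta(u,z)\leq\gamma N^2\ ,
\]
and the same holds for $\Gamma(v)$. Counting ordered pairs of adjacent vertices in $W$, we find
\[
2m\leq w^2-|S_u|^2-|S_v|^2+2\gamma N^2\leq w^2-2b^2+2\gamma N^2\ .
\]
Hence $(b+\sqrt m)^2\leq2b^2+2m\leq w^2+2\gamma N^2$, and so $b\leq w-\sqrt m+2N^{4/5}$. Together with $b\leq w/2$ and \eqref{eq:degrees}, this proves the claim.
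\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endmove}]
Let $B:=2\lceil N^{1/5}\rceil$ and $\eta:=N^{-3/5}$. While the gap is $2$ or $3$, the cop performs \emph{chases}. We describe one chase, with the clock restarted and with initial gap $g\in\{2,3\}$. The cop follows a shortest path to $X_0$ and then continues along $X_1,X_2,\dots$. Call a time $s\geq2$ a \emph{shortcut} if $d(X_{s-2},X_s)\leq1$, and a \emph{reversal} if $X_{s-2}=X_s$. Every reversal is a shortcut. The chase stops at the first shortcut or at time $B+2$, whichever comes first.

For $s\geq2$ we have $d(C_s,X_{s-2})\leq g-2$. Hence a chase never increases the gap. If it ends with a shortcut, then the gap decreases. If it ends with a reversal, then the new gap is at most $1$. In the whole endgame, therefore, at most two chases end with a shortcut and at most one ends with a reversal.

Let $A$ be the event that the walk has no shortcut in $[2,B+2]$. Call a vertex $x$ \emph{slow} if $\Pr_x(A)>1-\eta$. If the robber starts a chase at a vertex that is not slow, then the chase ends with a shortcut with probability at least $\eta$. So the expected number of such chases is at most $2/\eta$.

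Now suppose that he starts at a slow vertex, and let $1\leq s\leq B-1$. The expectations of $\theta(X_s,X_{s+1})$ and of $\rho(X_s)$ both equal the probability that $s+2$ is a shortcut. The expectation of $\rho(X_{s+1})$ is the probability that $s+3$ is a shortcut. All three are less than $\eta$. By Markov's inequality,
\[
\Pr\left(A\text{ holds and }(X_s,X_{s+1})\text{ is clean}\right)\geq1-\eta-3\eta/\gamma\geq1-4N^{-1/5}\ .
\]
On this event, Claim~\ref{claim:clean} gives
\[
\frac1{\deg X_s}+\frac1{\deg X_{s+1}}\geq\frac4{\deg X_s+\deg X_{s+1}}\geq\frac2L\ .
\]
Given the walk up to a time $s\geq 1$, the time $s+1$ is a reversal with probability $1/\deg X_s$. Grouping the times $1,\dots,B$ into consecutive pairs, we see that the chase ends with a reversal with probability at least
\[
\sum_{s=1}^{B}\E\left[\frac{\mathbf 1\{\text{no shortcut in }[2,s]\}}{\deg X_s}\right]
\geq\sum_{s=1}^{B}\E\left[\frac{\mathbf 1_A}{\deg X_s}\right]
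\geq\frac BL\left(1-4N^{-1/5}\right)=:p\ .
\]
Thus the expected number of chases that start with the robber at a slow vertex is at most $1/p$.

Each chase lasts at most $B+2$ rounds, and one more round suffices once the gap is at most $1$. Since $L=O(N)$, the expected total time is at most
\[
(B+2)\left(\frac1p+\frac2\eta\right)+1=L\left(1+O(N^{-1/5})\right)+O(N^{4/5})=\lambda+O(N^{4/5})\ .\qedhere
\]
\end{proof}

\subsection{Step 4: How Far Does the Robber Drift?}
By Lemma~\ref{lem:arrival}, the cop gains $Y(X_\sigma)$ rounds from the position of the robber at the end of Phase 1. We now show that the only way to keep this gain small is to spend many edges on the core, or many vertices on levels that are not thin.

\begin{proposition}\label{prop:drift}
There is an absolute constant $c>0$ such that, if $k\leq4n^{1/3}$, then
\[
\E[Y(X_\sigma)]+q\geq\min\left(\frac y2,\;\frac{n-cy}{2m+cy}\right)\ .
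\]
\end{proposition}

We measure the progress of the robber by the expected hitting time $H(v):=\E_v[T_o]$. By \eqref{eq:commute}, we have $0\leq H\leq n^3$.

\begin{claim}\label{claim:hitting}
Suppose that $k\leq4n^{1/3}$. If $Y(u)\leq3y$ and $Y(v)\leq3y$, then
\[
H(u)-H(v)\leq(2m+O(y))\,(Y(v)+q)\ .
\]
\end{claim}
\begin{proof}
Let $z$ be the vertex of the highest thin level that does not exceed $\min(\ell(u),\ell(v))$. It exists because level $0$ is thin, and it satisfies $\ell(z)\geq\min(\ell(u),\ell(v))-q$. Every path from $u$ or $v$ to $o$ passes through $z$. Hence $H(u)=\E_u[T_z]+H(z)$ and $H(v)\geq H(z)$, so that $H(u)-H(v)\leq\E_u[T_z]$.

Let $G_z$ be the subgraph induced by the levels $\ell(z),\dots,D$. It is connected, and until time $T_z$ the walk from $u$ is a simple random walk on $G_z$. The distance from $u$ to $z$ in $G_z$ is $\ell(u)-\ell(z)\leq Y(v)+q$. Moreover, $G_z$ has at most $3y+q+k=O(y)$ vertices, and each has at most six neighbours outside $W$. So $G_z$ has at most $m+O(y)$ edges. The claim follows by applying \eqref{eq:commute} to $G_z$.
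\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $F$ be the event that $d(X_0,X_t)\leq y$ for all $t\leq n$. By \eqref{eq:vc}, it fails with probability at most $n^{-5}$. Recall that $\sigma\leq n$. If $Y(X_0)>2y$, then $Y(X_\sigma)\geq y$ on $F$, and so $\E[Y(X_\sigma)]\geq y/2$.

Assume now that $Y(X_0)\leq2y$. On $F$ we have $Y(X_\sigma)\leq3y$, and hence
\[
\sigma\geq\ell(X_\sigma)-k-1\geq n-2k-3y-1\ .
\]
It follows that $\E[\sigma]\geq n-O(y)$. For $t<\sigma$ the robber is not at $o$, and therefore $H(X_t)+t$, stopped at $\sigma$, is a martingale. Optional stopping and Claim~\ref{claim:hitting}, applied on $F$, give
\[
n-O(y)\leq\E[\sigma]=\E[H(X_0)-H(X_\sigma)]\leq(2m+O(y))\left(\E[Y(X_\sigma)]+q\right)+n^3\cdot n^{-5}\ .
\]
Rearranging proves the proposition.
\end{proof}

\subsection{Step 5: Adding Up the Phases}

\begin{proposition}\label{prop:total}
If the cop must move, then the strategy satisfies
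\[
\E[T]\leq D-\E[Y(X_\sigma)]+\lambda+O(N^{4/5})\ .
\]
If she may idle, then it satisfies $\E[T]\leq D-\E[Y(X_\sigma)]+O(N^{2/3}\ln^2n)$.
\end{proposition}
\begin{proof}
Add the bounds of Lemma~\ref{lem:arrival}, Proposition~\ref{prop:closing}, and either Proposition~\ref{prop:endmove} or Proposition~\ref{prop:endidle}. Since $N\geq n^{1/3}$, we have $N^{2/3}\ln^2n=O(N^{4/5})$.
\end{proof}

It remains to optimise over the parameters of the graph.

\begin{proposition}\label{prop:final}
If the cop must move, then the strategy satisfies $\E[T]\leq n-\frac32n^{1/3}+O(n^{4/15})$. If she may idle, then it satisfies $\E[T]\leq n-3\cdot2^{-2/3}n^{1/3}+O(n^{4/15})$.
\end{proposition}
\begin{proof}
Put $(\lambda',\kappa):=(\lambda,2^{-1/2})$ if the cop must move, and $(\lambda',\kappa):=(0,1)$ if she may idle. By Proposition~\ref{prop:total} and \eqref{eq:count},
\begin{equation}\label{eq:saving}
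n-\E[T]\geq(w-\lambda')+\left(\E[Y(X_\sigma)]+q\right)-O(N^{4/5})\ .
\end{equation}

Suppose first that $k>4n^{1/3}$. As $\lambda'\leq w/2$, the right-hand side of \eqref{eq:saving} is at least $(k-1)/2-O(k^{4/5})\geq1.9\,n^{1/3}$. This is more than we need in either version.

Suppose next that $k\leq4n^{1/3}$, so that $N^{4/5}=O(n^{4/15})$. In both versions, the definition of $\lambda$ and \eqref{eq:count} give $w-\lambda'\geq\kappa\sqrt{2m}$. We apply Proposition~\ref{prop:drift}. If the minimum there equals $y/2$, then we are done. Otherwise, write $\Lambda:=2m+cy$ and $n':=n-cy$. Since $\sqrt{2m}\geq\sqrt\Lambda-\sqrt{cy}$ and $\sqrt y=O(n^{4/15})$, we obtain
\[
n-\E[T]\geq\frac{\kappa\sqrt\Lambda}{2}+\frac{\kappa\sqrt\Lambda}{2}+\frac{n'}{\Lambda}-O(n^{4/15})\geq3\left(\frac{\kappa^2n'}{4}\right)^{1/3}-O(n^{4/15})\ ,
\]
by the inequality of arithmetic and geometric means. Finally, $(n')^{1/3}=n^{1/3}-o(1)$. The constant $3(\kappa^2/4)^{1/3}$ equals $3/2$ for $\kappa=2^{-1/2}$, and it equals $3\cdot2^{-2/3}$ for $\kappa=1$.
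\end{proof}

\begin{remark*}
The proof also shows that the usual lollipop is not extremal for a cop who must move. In a lollipop with a clique of size $a\geq2$, every vertex $u$ of the clique has $\rho(u)\geq(1-1/a)^2>\gamma$. Both vertices of a clean pair therefore have degree at most $2$. Claim~\ref{claim:clean} and Proposition~\ref{prop:endmove} then hold with $0$ in place of $\lambda$. Hence, on every such graph, the cop saves at least $(3\cdot2^{-2/3}-o(1))n^{1/3}$ rounds even without idling.
\end{remark*}

\end{document}
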